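\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\RR{\mathbb{R}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\N{\mathcal{N}}
\def\O{\mathcal{O}}
\def\hN{\hat N_{2\la\la}}
\def\Re{{\rm Re}\,}

\begin{document}

\title{The instability of slow pulses, spots and wave trains in 2-component reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pattern in a singularly perturbed reaction-diffusion system is called slow if it never leaves a normally hyperbolic slow manifold. Doelman showed that slow pulses are typically unstable, but concluded that pulses close to a heteroclinic cycle may be stable, and expected the same of traveling wave trains. We prove that there are no such exceptions: a stable, non-degenerate slow pattern on the line is a monotone front. This requires no assumption on the reduced potential, and the speed may be as large as a small multiple of $1/\eps$. The earlier stability criterion for pulses turns out to have incompatible hypotheses. Our proof is not asymptotic. It applies whenever the coupling between the two components does not exceed an explicit threshold, and this threshold is optimal at every speed: above it we construct stable non-monotone patterns. We also show that slow spots and doubly periodic patterns in the plane are unstable, and we give an explicit parameter range in which a bistable front is stable if and only if it is monotone.
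\end{abstract}

\section{Introduction}
\label{s:Intro}

This paper concerns the stability of stationary and traveling patterns in the system
\begin{equation}
\label{e:RDE}
\tau U_t = \Delta U + F(U,V), \qquad V_t = \frac{1}{\eps^2}\Delta V + G(U,V), \qquad x\in\RR^n,
\end{equation}
where $F,G$ are smooth and $\eps,\tau>0$. In the slow co-moving coordinate $X=\eps(x-cte_1)$, and with $s=\eps c$, it becomes
\begin{equation}
\label{e:RDE-S}
\tau U_t = \eps^2\Delta U + \tau s\,\partial_1U + F(U,V), \qquad V_t = \Delta V + s\,\partial_1V + G(U,V).
\end{equation}
By a \emph{pattern} we mean a bounded, non-constant, time-independent solution of (\ref{e:RDE-S}). A homogeneous state is a zero of $(F,G)$, and we call it a \emph{saddle} if $D=F_uG_v-F_vG_u>0$ there. A pattern is \emph{non-degenerate} if $D\neq0$ at every homogeneous state at which it accumulates as $|X|\to\infty$. Stability always means spectral stability.

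Doelman \cite{Doe} initiated the study of \emph{slow} patterns. For small $\eps$ these follow a branch $U=f(V)$ of $\{F=0\}$ on which $F_u<0$, and $V$ solves $V_{XX}+G(f(V),V)=0$ at leading order. He assumed that this reduced equation has a double well potential and that $c=\O(1)$. For wells of unequal depth he found that the pulses are unstable \cite[Theorem 3.3]{Doe}. For wells of equal depth he obtained the same for standing pulses, as long as a Melnikov integral $M_\ast$ is not small \cite[Theorem 3.7]{Doe}. His main stability result treats the remaining case $|M_\ast|\ll1$. It gives conditions under which nearly heteroclinic pulses are stable \cite[Theorem 3.11(ii), Corollary 3.12(ii-a)]{Doe}. Wave trains and speeds $|c|\gg1$ were left open, with the expectation that traveling wave trains can be stable as well \cite[section 4]{Doe}.

We settle the stability of all these pulses and wave trains at once: they are unstable. The conditions for stable pulses in \cite{Doe} cannot be met by any system (section \ref{ss:NearHet}).

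Apart from the natural condition $\eps^2\le\tau$, which says that $U$ diffuses no faster than $V$, our analysis uses only three constants $\kappa,\gamma,\beta>0$ such that
\begin{equation}
\label{e:bounds}
F_u\le-\kappa, \qquad G_v\ge-\gamma, \qquad \sup|F_v|\cdot\sup|G_u|\le\beta \qquad\text{along the pattern.}
\end{equation}
The signs of $F_v$ and $G_u$ are arbitrary and may change. The coupling strength $\beta$ is to be compared with
\begin{equation}
\label{d:betastar}
\beta_\ast=\max\Big\{(\eta^2+|s|\eta-\gamma)(\kappa-\eps^2\eta^2-\tau|s|\eta)\;:\;\eta\ge0,\ \ \eps^2\eta^2+\tau|s|\eta\le\kappa\Big\}.
\end{equation}
For standing patterns, $\beta_\ast=(\kappa-\eps^2\gamma)_+^2/(4\eps^2)$. In general $\beta_\ast\to\infty$ as $\eps(1+\tau|c|)\to0$, so slow patterns have $\beta\ll\beta_\ast$. Theorems \ref{t:main}(i) and \ref{t:sharp}(i) together give the following dichotomy.

\begin{quote}
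\emph{Fix $\eps^2\le\tau$, $s$, $\kappa$, $\gamma$ and $\beta$. If $\beta\le\beta_\ast$, then every stable non-degenerate pattern on $\RR$ that satisfies (\ref{e:bounds}) is a front with $V$ strictly monotone. If $\beta>\beta_\ast$, there are $F$ and $G$ for which this fails.}
\end{quote}

In higher dimensions we show that spots and lattice-periodic patterns are unstable, and that transverse perturbations cannot give a stable front real unstable spectrum (Theorem \ref{t:main}(ii), (iii)). If $\tau$ is below an explicit bound, monotonicity is also sufficient for the stability of a front between saddles, at any speed (Theorem \ref{t:fronts}).

The difficulty near a heteroclinic cycle is that the unstable eigenvalue may be arbitrarily small, so that it is hard to detect by expanding in $\eps$. Instead, we eliminate the $U$-component exactly and write the eigenvalue problem as $v=\K_\la v$. Although (\ref{e:RDE-S}) need not be cooperative, the integral operator $\K_\la$ has a positive kernel for $\la\ge0$. The derivative of the pattern is a fixed point of $\K_0$. If it changes sign, positivity forces spectrum onto the positive real axis.

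\begin{remark}
\label{r:literature}
\rm
The instability of non-monotone patterns is classical for scalar equations; see \cite{KP13} for the line and \cite{CH78,Mat79} for convex domains. There are versions for cooperative systems \cite{KW85}, for gradient systems \cite{BCJ,YX}, and for smooth steady states on convex domains when $U$ does not diffuse \cite{CMKS}. None of these covers (\ref{e:RDE-S}).

Two ingredients of our proof have earlier sources. Following a principal eigenvalue along the positive $\la$-axis is the method of \cite[Theorem 3.3]{Doe}, where it is applied at $\eps=0$. That non-cooperative elliptic systems can retain some positivity goes back to de Figueiredo and Mitidieri \cite{dFM86}, and it was derived from pointwise bounds on iterated Green functions in \cite{MS95,SS99}. For $s=0$ and constant linear coupling, $\beta\le\beta_\ast$ is the known type of condition under which the stationary FitzHugh-Nagumo system can be made cooperative by a change of variables \cite{RS01}.
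\end{remark}

\section{Stability}
\label{s:Stab}

\subsection{The instability of non-monotone patterns}
\label{ss:Instab}

Linearizing (\ref{e:RDE-S}) about a pattern gives
\begin{equation}
\label{e:lin}
\begin{aligned}
\tau\la u&=\eps^2\Delta u+\tau s\,\partial_1u+F_uu+F_vv,\\
\la v&=\Delta v+s\,\partial_1v+G_uu+G_vv,
\end{aligned}
\end{equation}
which we write as $\la(u,v)=\L(u,v)$. We consider $\L$ on $E\times E$, where $E$ is the space of bounded uniformly continuous functions on $\RR^n$. The pattern is \emph{stable} if $\L$ has no spectrum in $\{\Re\la>0\}$. By elliptic estimates, all derivatives of a pattern are bounded.

\begin{theorem}
\label{t:main}
Let $\eps^2\le\tau$ and let $(U,V)$ be a pattern on $\RR^n$ that satisfies (\ref{e:bounds}).
\\
{\bf (i) Patterns on the line.} Let $n=1$ and $\beta\le\beta_\ast$, and suppose that $\L$ has no spectrum in $(0,\infty)$. Then $(U_X,V_X)\to0$ as $X\to\pm\infty$. If moreover the pattern is non-degenerate, it is a front between two saddles and $V_X$ has no zeroes.
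\\
{\bf (ii) Spots and lattices.} Let either $n\ge2$, $s=0$ and $\beta\le\beta_\ast$, or $n=2$ and $2\beta\le\beta_\ast$. Suppose that $(U,V)$ tends to a homogeneous state with $D\ne0$ as $|X|\to\infty$, or that it is periodic with respect to a lattice of rank $n$. Then $\L$ has spectrum in $(0,\infty)$.
\\
{\bf (iii) Interfaces and stripes.} Let $n,s,\beta$ be as in (ii) and let $(U,V)$ depend on $X_1$ only. Then $\L$ has spectrum in $(0,\infty)$ on $\RR^n$ if and only if it does on $\RR$.
\end{theorem}

For a pulse with a stable background state, the essential spectrum lies in the left half-plane. The unstable spectrum given by (i) is then a positive eigenvalue with an exponentially decaying eigenfunction.

\begin{corollary}
\label{c:slow}
Let $F_u<0$ on a compact set $\mathcal S\subset\RR^2$. There is a $\delta>0$, depending only on the constants in (\ref{e:bounds}) over $\mathcal S$, such that the following holds whenever $\eps^2\le\tau$ and $\eps(1+\tau|c|)\le\delta$. Among the patterns with values in $\mathcal S$, all non-degenerate pulses and planar spots, all wave trains and all doubly periodic planar patterns are unstable. In particular, all pulses constructed in \cite[Theorems 2.2 and 2.8]{Doe} are unstable for small $\eps$.
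\end{corollary}

\begin{proof}[Proof of Corollary \ref{c:slow}]
Take $\eta^2=\gamma+4\beta/\kappa$ in (\ref{d:betastar}). For small $\delta$ the second factor is at least $\kappa/2$, so $\beta_\ast\ge2\beta$ and Theorem \ref{t:main} applies. The pulses of \cite{Doe} are homoclinic to a saddle, have $c=\O(1)$, and stay $\O(\eps)$-close to a compact arc on which $F_u<0$.
\end{proof}

\subsubsection{The 1-parameter family of positive operators $\K_\la$}
\label{sss:K}

By reflecting $X_1$ and rescaling $U$ we may assume that
\[
s\ge0,\qquad |F_v|\le1,\qquad |G_u|\le\beta.
\]
Let $\nu=1$ if $n=1$ or $s=0$, and $\nu=2$ in the remaining case $n=2$, $s>0$. In all parts of Theorem \ref{t:main} we have $0<\nu\beta\le\beta_\ast$. We can therefore fix $\eta>0$ such that
\begin{equation}
\label{d:qQ}
q=\eta^2+s\eta,\qquad Q=\kappa-\eps^2\eta^2-\tau s\eta\in(0,\kappa),\qquad (q-\gamma)Q\ge\nu\beta .
\end{equation}
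We set $\sigma=(\tau-\eps^2)s\ge0$. For $\la\ge0$ we let $\eta_\la\ge\eta$ be the positive root of $\eta_\la^2+s\eta_\la=q+\la$.

For $\Re\la\ge0$ the following operators are bounded on $E$ and depend continuously on $\la$ in norm:
\begin{equation}
\label{d:K}
\begin{aligned}
\Gamma_\la&=(q+\la-\Delta-s\partial_1)^{-1}, &\qquad R_\la&=(\tau\la-F_u-\eps^2\Delta-\tau s\partial_1)^{-1},\\
\N_\la&=q+G_v+G_uR_\la F_v, & \K_\la&=\Gamma_\la\N_\la .
\end{aligned}
\end{equation}
The first line of (\ref{e:lin}) says that $u=R_\la F_vv$, and the second then reads $(\Gamma_\la^{-1}-\N_\la)v=0$. The same elimination applies to the inhomogeneous problem. Thus $\la-\L$ is invertible if and only if $I-\N_\la\Gamma_\la$ is, that is, if and only if $I-\K_\la$ is. Differentiating (\ref{e:RDE-S}) gives
\begin{equation}
\label{e:transl}
\partial_jU=R_0F_v\,\partial_jV,\qquad \partial_jV=\K_0\,\partial_jV.
\end{equation}
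In particular, $V$ is not constant.

Let $R^0_\la$ be $R_\la$ with $F_u$ replaced by $-\kappa$. Both $\Gamma_\la$ and $R_\la^0$ are convolutions, and we use the same symbols for their kernels. For $\la\ge0$ the maximum principle gives $0\le R_\la(X,Y)\le R^0_\la(X-Y)$. The basic estimate is the following one, which is proven in Appendix \ref{a:kernel}.

\begin{lemma}
\label{l:kernel}
For $\la\ge0$ and $X\neq0$ we have $(\Gamma_\la\ast R^0_\la)(X)<\dfrac{\nu}{Q}\,\Gamma_\la(X)$.
\end{lemma}

Together with (\ref{d:qQ}) it yields, for $\la\ge0$ and $X\ne Y$,
\begin{equation}
\label{e:Kpos}
\K_\la(X,Y)\ \ge\ (q-\gamma)\Gamma_\la(X-Y)-\beta\,(\Gamma_\la\ast R^0_\la)(X-Y)\ >\ 0 .
\end{equation}
The same bound holds for the kernel of $\N_\la\Gamma_\la$. We denote the common spectral radius of these two operators by $r(\la)$.

\begin{lemma}
\label{l:radius}
$\L$ has no spectrum in $(0,\infty)$ if and only if $r(\la)<1$ for all $\la>0$. In that case, let $w\in E$ satisfy $\K_0w>w$ everywhere, and assume that either
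\[
\text{\rm(a)}\ \ \inf(\K_0w-w)>0,\qquad\text{or}\qquad\text{\rm(b)}\ \ \limsup_{|X|\to\infty}(\K_01)(X)<1 .
\]
Then $w\le0$.
\end{lemma}

\begin{proof}
If $r(\la)<1$, then $I-\K_\la$ is invertible. Conversely, suppose that $I-\K_\la$ is invertible for all $\la>0$. The set $\Lambda=\{\la>0:r(\la)<1\}$ is open, and it contains all large $\la$ because $\|\K_\la\|=\O(1/\la)$. The function $z_\la=(I-\K_\la)^{-1}1$ depends continuously on $\la>0$, and the Neumann series shows that $z_\la\ge1$ on $\Lambda$. At a limit point $\la>0$ of $\Lambda$ we thus have $z_\la\ge1$ and
\[
\K_\la z_\la=z_\la-1\le(1-\|z_\la\|^{-1})z_\la .
\]
By positivity, $r(\la)<1$. Hence $\Lambda$ is also closed in $(0,\infty)$, so $\Lambda=(0,\infty)$.

In case (a), norm continuity gives $\K_\la w\ge w$ for some small $\la>0$. Then $w\le\K_\la^jw\to0$ as $j\to\infty$. In case (b), consider
\[
\K_0(w-\delta)-(w-\delta)=(\K_0w-w)+\delta(1-\K_01)
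\]
for $\delta>0$. Outside a large ball, $1-\K_01$ has a positive lower bound. Inside that ball, $\K_0w-w$ has one. So (a) applies to $w-\delta$ for all small $\delta$, and $w\le0$.
\end{proof}

\begin{lemma}
\label{l:limits}
Suppose that the pattern tends to a homogeneous state as $|X|\to\infty$, or, for $n=1$, at one end of $\RR$. Then $\K_01$ tends there to $1+D/(qF_u)$, evaluated at that state. This limit is less than $1$ at a saddle. If $D<0$ at that state, then $\L$ has spectrum in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the limit of $-F_v/F_u$. Since $R_0(-F_u)=1$, we have $R_0(F_v)-\rho=R_0(F_v+\rho F_u)$. This tends to $0$, because $F_v+\rho F_u$ does and $R_0$ is dominated by convolution with an integrable function. Hence $\N_01\to q+G_v+\rho G_u=q+D/F_u$, and the first claim follows from $\int\Gamma_0=1/q$.

If $D<0$, the linearized kinetics at the limit state has an eigenvalue $\la>0$. Multiplying its eigenvector by slowly varying cut-off functions, supported far from the origin, gives approximate eigenfunctions of $\L$ for this $\la$.
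\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii), (iii)]
(ii) Suppose that $\L$ has no spectrum in $(0,\infty)$, and choose $j$ with $\phi=\partial_jV\not\equiv0$. For a spot, $\phi$ integrates to zero along lines parallel to $e_j$. For a periodic pattern it has mean zero. So $\phi$ changes sign, and (\ref{e:transl}), (\ref{e:Kpos}) give
\begin{equation}
\label{e:modulus}
\K_0|\phi|>|\K_0\phi|=|\phi|\qquad\text{everywhere.}
\end{equation}
In the periodic case, condition (a) of Lemma \ref{l:radius} holds for $w=|\phi|$ by periodicity. For a spot, Lemma \ref{l:limits} shows that the limit state is a saddle and that (b) holds. In both cases $|\phi|\le0$, a contradiction.

(iii) Use the same $\eta$ on $\RR$ and on $\RR^n$. By positivity, $\|\K_\la^j\|=\|\K_\la^j1\|$, and $\K_\la^j1$ is the same function of $X_1$ in both settings. The spectral radii therefore agree, and Lemma \ref{l:radius} applies.
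\end{proof}

\subsubsection{Arbitrary bounded patterns on the line}
\label{sss:line}

The argument for (ii) applies verbatim to pulses and wave trains on $\RR$. Part (i), however, makes no assumption on the behavior at infinity. For this we need a local form of positivity. Let $n=1$ and write $'=d/dX$. We call a pair $Z=(u,v)$ of $C^2$ functions a \emph{supersolution} if
\[
\eps^2u''+\tau su'+F_uu+F_vv=0,\qquad v''+sv'+G_uu+G_vv\le0 .
\]
To $Z$ we associate the functions
\[
w_\pm=v\mp Qu,\qquad p=\eta v-v',\qquad d=qv-v''-sv' .
\]
We write $Z\succeq0$ at a point if $w_+,w_-,p\ge0$ there, and $Z\succ0$ if all three are positive. Wherever a supersolution has $Z\succeq0$, we have $v\ge Q|u|$, and a direct computation with (\ref{d:qQ}) gives
\begin{align}
d\ \ge\ (q+G_v)v+G_uu\ &\ge\ \tfrac{\beta}{Q}\min(w_+,w_-)\ \ge\ 0,\label{e:d}\\
p'+(\eta+s)p\ &=\ d,\label{e:p}\\
-\eps^2w_\pm''-\tau sw_\pm'-F_uw_\pm\ &=\ \eps^2d+\sigma p+(-F_u-\kappa)v+Q(1\mp F_v)v .\label{e:w}
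\end{align}
Each of the four terms on the right of (\ref{e:w}) is then non-negative.

\begin{lemma}
\label{l:interval}
Under the assumptions of Theorem \ref{t:main}(i), let $\Phi$ be $(U',V')$ or $-(U',V')$. Then the set $\{X:\Phi\succeq0\text{ at }X\}$ is an interval (possibly empty).
\end{lemma}

\begin{proof}
We first construct a supersolution $\Psi$ with $\Psi\succ0$ on $\RR$. For $\la>0$, Lemma \ref{l:radius} allows us to define
\[
y_\la=\sum_{j\ge0}(\N_\la\Gamma_\la)^j1\ge1,\qquad v_\la=\Gamma_\la y_\la\ge\frac1{q+\la},\qquad u_\la=R_\la F_vv_\la .
\]
This pair solves the first line of (\ref{e:lin}), and $v_\la''+sv_\la'+G_uu_\la+(G_v-\la)v_\la=-1$. Lemma \ref{l:kernel} and the explicit kernel (\ref{e:Gamma1}) give
\[
Q|u_\la|\le v_\la,\qquad -(\eta_\la+s)v_\la\le v_\la'\le\eta_\la v_\la .
\]
By these bounds and the differential equations, $(u_\la,v_\la)/v_\la(0)$ converges in $C^2_{\rm loc}$ along a sequence $\la\downarrow0$. The limit $\Psi=(u,v)$ is a supersolution with $v>0$ and $\Psi\succeq0$ on $\RR$.

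Suppose that $w_\pm$ has a zero, for one of the two signs. By (\ref{e:w}) and the strong maximum principle, $w_\pm\equiv0$. Then all terms in (\ref{e:w}) vanish, so $d\equiv0$, $F_u\equiv-\kappa$ and $F_v\equiv\pm1$. Since $u=\pm v/Q$, (\ref{e:d}) now forces $G_v\equiv-\gamma$ and $G_u\equiv\mp\beta$. It follows that
\[
\|\K_0\|=\K_01=\frac{q-\gamma-\beta/\kappa}{q}<1,
\]
which contradicts (\ref{e:transl}). Hence $w_+,w_->0$, and $d>0$ by (\ref{e:d}). A zero of $p$ would be a minimum, where $d=0$ by (\ref{e:p}). So $\Psi\succ0$ on $\RR$.

Now let $\Phi\succeq0$ at $X_1$ and at $X_2>X_1$. Let $t\ge0$ be minimal such that $Z=\Phi+t\Psi\succeq0$ on $[X_1,X_2]$, and suppose that $t>0$. Then $Z$ is a supersolution with $Z\succ0$ at both end points. Its functions $w_\pm$ are positive on $[X_1,X_2]$ by (\ref{e:w}) and the strong maximum principle. Its function $p$ is positive because $e^{(\eta+s)X}p$ is non-decreasing, by (\ref{e:d}) and (\ref{e:p}). Thus $Z\succ0$ on $[X_1,X_2]$ and $t$ can be decreased. This contradiction shows that $t=0$.
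\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Suppose that $\ell=\limsup_{X\to\infty}|V'|>0$. Choose the sign in $\Phi=(u,v)=\pm(U',V')$ and points $X_j\to\infty$ such that $v(X_j)\to\ell$. Then $v'(X_j)\to0$, since $v''$ is bounded and $\ell$ is the upper limit. By (\ref{e:transl}),
\[
\limsup_{X\to\infty}|u|\le\ell/\kappa<\ell/Q .
\]
Hence $\Phi\succeq0$ at $X_j$ for large $j$, and Lemma \ref{l:interval} gives $v\ge0$ on a half-line. As $V$ is bounded, $v$ is integrable there, and as $v'$ is bounded, $v\to0$. This contradicts $\ell>0$. The same argument applies at $-\infty$. So $V'\to0$ at both ends, and $U'\to0$ by (\ref{e:transl}).

By interpolation, the second derivatives also tend to $0$. The accumulation points of $(U,V)$ at either end thus form a connected set of homogeneous states. For a non-degenerate pattern these states are isolated, so both limits exist. By Lemma \ref{l:limits} they are saddles, and condition (b) of Lemma \ref{l:radius} holds. If $\phi=V'$ changed sign, then (\ref{e:modulus}) and Lemma \ref{l:radius} would give $\phi\equiv0$. So $V'$ has one sign, and $V'=\K_0V'$ has no zeroes by (\ref{e:Kpos}).
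\end{proof}

\subsection{Near the heteroclinic limit: the sign of $\hN$}
\label{ss:NearHet}

We now show directly, and independently of Theorem \ref{t:main}, why the criterion of \cite{Doe} does not produce stable pulses. For wells of equal depth, let $v_\ast$ be the increasing heteroclinic solution of $v''+G(f(v),v)=0$, and let $\phi=v_\ast'$. Along $(f(v_\ast),v_\ast)$, set
\[
a=-F_u,\qquad b=F_vG_u,\qquad m=1+\tau b/a^2 .
\]
Since $f'=F_v/a$, the Sturm-Liouville family and the Melnikov integral of \cite{Doe} are
\[
\L^\ast_\rho=\frac{d^2}{dX^2}+G_v+\frac{b}{a+\rho},\qquad M_\ast=\int_\RR m\phi^2\,dX .
\]
The largest eigenvalue $\la_0^\ast(\rho)$ of $\L^\ast_\rho$ is simple and analytic near $\rho=0$, where it equals $0$ and has eigenfunction $\phi$. If $M_\ast=0$, the equation $\L_0^\ast\tilde v_1=-m\phi$ has a decaying solution. The coefficient that decides stability in \cite[section 3.2.3]{Doe} is then
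\[
\hN=\int_\RR\Big(m\tilde v_1+\frac{\tau^2b}{a^3}\phi\Big)\phi\,dX .
\]

\begin{lemma}
\label{l:N}
If $M_\ast=0$, then $\hN=\frac12\tau^2\,\|\phi\|_2^2\,(\la_0^\ast)''(0)$.
\end{lemma}

\begin{proof}
The operator $\L^\ast_{\tau\la}-\la=\L_0^\ast-\la m+\la^2\tau^2b/a^3+\O(\la^3)$ has the eigenvalue
\[
\la_0^\ast(\tau\la)-\la=\alpha_1\la+\alpha_2\la^2+\O(\la^3),
\]
with eigenfunction $\phi+\la\phi_1+\O(\la^2)$. At first order, $\L_0^\ast\phi_1=(m+\alpha_1)\phi$. So $\alpha_1=-M_\ast/\|\phi\|_2^2=0$, and we may take $\phi_1=-\tilde v_1$. The solvability condition at second order is $\alpha_2\|\phi\|_2^2=\hN$. Finally, $\alpha_2=\frac12\tau^2(\la_0^\ast)''(0)$.
\end{proof}

To exclude $\O(1)$ eigenvalues, Theorem 3.11 and Corollary 3.12 of \cite{Doe} assume that
\[
(\la_0^\ast)'(\rho)<1/\tau=(\la_0^\ast)'(0)\qquad\text{for }\rho>0 .
\]
By Lemma \ref{l:N}, this forces $\hN\le0$. To control the small eigenvalues of a pulse, the same results require $\hN>0$. No system satisfies both conditions. For the same reason, the case $\hN>0$ of \cite[Theorem 3.15(ii)]{Doe}, in which a stable front would be unstable as an interface, does not occur. This agrees with Theorem \ref{t:main}(iii).

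\subsection{The stability of monotone fronts}
\label{ss:Fronts}

Monotonicity does not imply stability in general: standing slow fronts with $M_\ast<0$ are unstable \cite[Theorem 3.7(i-a)]{Doe}. It does so when $U$ relaxes fast enough, and the classification is then complete.

\begin{theorem}
\label{t:fronts}
Let $n=1$, $\eps^2\le\tau$ and $\kappa-\tau\gamma\ge\sqrt{8\tau\beta}$, and let the speed be arbitrary. A non-degenerate pattern that satisfies (\ref{e:bounds}) is stable if and only if it is a front between two saddles with $V$ monotone. In that case, $0$ is the only point of the spectrum of $\L$ in $\{\Re\la\ge0\}$.
\end{theorem}

\begin{proof}
Normalize as in section \ref{sss:K}, and choose $\eta$ such that $q=\frac12(\gamma+\kappa/\tau)$. Then $Q\ge\kappa-\tau q>0$ and $(q-\gamma)(\kappa-\tau q)\ge2\beta$. So (\ref{d:qQ}) holds, and necessity follows from Theorem \ref{t:main}(i).

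For sufficiency we show that the kernel of $\K_\la$ is the Laplace transform of a positive function. Let $\Theta(t,X)=(4\pi t)^{-1/2}e^{-X^2/4t}$. The kernel of $\Gamma_\la$ is the Laplace transform of
\[
P(t)=e^{-qt}\,\Theta(t,X-Y+st).
\]
By the parabolic maximum principle, the kernel of $R_\la$ is the Laplace transform of a function between $0$ and $\tau^{-1}e^{-\kappa t/\tau}\Theta(\eps^2t/\tau,X-Y+st)$. Hence $\K_\la(X,Y)=\int_0^\infty e^{-\la t}k(t;X,Y)\,dt$ for $\Re\la\ge0$, where
\[
k(t;X,Y)\ge(q-\gamma)P(t)-\frac\beta\tau\int_0^te^{-q(t-t')-\kappa t'/\tau}\,\Theta\Big(t-t'+\frac{\eps^2t'}{\tau},\,X-Y+st\Big)dt' .
\]
The time argument $t_1$ of $\Theta$ in this integral lies in $[t-t',t]$, and $\Theta(t_1,\cdot)\le(t/t_1)^{1/2}\Theta(t,\cdot)$. By (\ref{e:integral}), the subtracted term is therefore at most
\[
\frac\beta\tau P(t)\int_0^te^{-(\kappa/\tau-q)t'}\Big(1-\frac{t'}t\Big)^{-1/2}dt'<\frac{2\beta}{\kappa-\tau q}P(t)\le(q-\gamma)P(t).
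\]
Thus $k>0$. Consequently, $|\K_\la(X,Y)|<\K_0(X,Y)$ whenever $\Re\la\ge0$ and $\la\ne0$.

Fix such a $\la$, and let $\mathcal A$ be the operator with kernel $|\K_\la(X,Y)|$. For a monotone front between saddles, $\phi=|V'|$ satisfies $\phi=\K_0\phi$. So the continuous function $\phi-\mathcal A\phi$ is positive. Moreover, $\limsup_{|X|\to\infty}\mathcal A1<1$ by Lemma \ref{l:limits}. As in the proof of Lemma \ref{l:radius}, it follows that $z=\phi+\delta$ has $\inf(z-\mathcal Az)>0$ for small $\delta>0$. Hence $\mathcal Az\le\theta z$ for some $\theta<1$. Since $z\ge\delta$, the spectral radius of $\K_\la$ is at most $\theta$, and $\la-\L$ is invertible.
\end{proof}

\section{Existence: stable non-monotone patterns for $\beta>\beta_\ast$}
\label{s:Ex}

We now show that $\beta_\ast$ cannot be replaced by a larger number in Theorem \ref{t:main}(i).

\begin{theorem}
\label{t:sharp}
Let $\eps,\tau,\kappa,\gamma,\beta>0$. In each of the following cases there are smooth $F$ and $G$, satisfying the bounds (\ref{e:bounds}) on all of $\RR^2$, for which (\ref{e:RDE-S}) has a stable non-degenerate pattern on $\RR$ of the stated type.
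\\
{\bf (i) Fronts.} If $s\in\RR$ and $\beta>\beta_\ast$: a front for which $V$ is not monotone.
\\
{\bf (ii) Standing pulses.} If $s=0$, $|\kappa-\eps^2\gamma|<2\eps\sqrt\beta$ and $\eps^2\le\tau<\kappa^2/\beta$: a pulse.
\end{theorem}

To interpret (ii), let $\eps_\ast>0$ solve $\kappa-\eps_\ast^2\gamma=2\eps_\ast\sqrt\beta$, and take $\tau$ in the non-empty interval $(\eps_\ast^2,\kappa^2/\beta)$. For $\eps\le\eps_\ast$, all non-degenerate standing pulses satisfying (\ref{e:bounds}) are unstable. For every $\eps$ slightly larger than $\eps_\ast$, stable ones exist.

Both constructions use a switch-like nonlinearity, in the spirit of \cite{McK70,Ama77}. The mechanism in (ii), the locking of two fronts by oscillating tails, is known; see \cite{CS} for the cubic FitzHugh-Nagumo system. Our example is chosen to attain the constants in (\ref{e:bounds}) exactly. We may check stability in $L^2$, because a differential operator on $\RR$ with asymptotically constant coefficients has the same spectrum in $L^2$ as in $E$ \cite{San02}.

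\begin{proof}[Proof of Theorem \ref{t:sharp}(i)]
We may assume that $s\ge0$. Since $\beta_\ast$ is continuous in $(\kappa,\gamma)$, there are $\kappa_1>\kappa$, $\gamma_1\in(0,\gamma)$ and $b>0$ with $\beta_\ast(\kappa_1,\gamma_1)<b^2<\beta$. Take $\theta>0$ such that
\[
b\theta\le\min\{\kappa_1-\kappa,\ \gamma-\gamma_1,\ \gamma_1/2\},\qquad b^2(1+\theta)^2\le\beta .
\]
Let $\chi:[0,\infty)\to[0,1]$ be smooth and compactly supported, with $\chi=1$ near $0$ and $|r\chi'(r)|\le\theta$. (A slowly varying function of $\log r$ will do.) With $\chi_\delta=\chi(\sqrt{U^2+V^2}/\delta)$, set
\begin{equation}
\label{d:FG1}
F=-\kappa_1U+b\chi_\delta V,\qquad G=-\gamma_1V-b\chi_\delta U+H(V).
\end{equation}
The Jacobian of $b\chi_\delta\,(V,-U)$ is a skew-symmetric matrix of norm at most $b$ plus a matrix of norm at most $b\theta$. So (\ref{e:bounds}) holds everywhere if $H'\ge0$.

{\bf The front.} Let $h(X)$ be smooth and non-decreasing, with $h=0$ for $X\le-1$ and $h=1$ for $X\ge1$. The bounded solution $V_0$ of $V_0''+sV_0'-\gamma_1V_0+h=0$ increases from $0$ to $1/\gamma_1$, and $V_0'>0$. Consider the stationary equations for (\ref{d:FG1}) with $H(V)$ replaced by $h(X)$. Their nonlinear terms are uniformly $\O(\delta)$. We invert the linear parts and apply the Schauder-Tychonoff theorem in the topology of locally uniform convergence. This gives a solution with $\|(U,V-V_0)\|_{C^1(\RR)}=\O(\delta)$.

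For small $\delta$ we have $\chi_\delta=0$ on $[-2,\infty)$, so $(U,V)\to(0,1/\gamma_1)$ as $X\to\infty$. Any limit of translates of $(U,V)$ towards $-\infty$ is a bounded solution of the equations with $h=0$. Multiply these equations by $U/\cosh(\alpha X)$ and $V/\cosh(\alpha X)$, add and integrate. The coupling terms cancel, and for small $\alpha>0$ it follows that the solution vanishes. So $(U,V)\to(0,0)$ as $X\to-\infty$.

For small $\delta$ we also have $V'>0$ on $[-2,2]$, $V<V(-1)$ on $(-\infty,-1)$ and $V>V(1)$ on $(1,\infty)$, with $0<V(-1)<V(1)<1/\gamma_1$. There is thus a smooth non-decreasing $H$ with $H(V(X))=h(X)$, constant near $0$ and near $1/\gamma_1$. With this $H$, the pair $(U,V)$ is a front between two saddles.

{\bf It is not monotone.} Otherwise $V\ge0$, and then $U\ge0$ by the maximum principle. Near $-\infty$, $(U,V)$ is a non-trivial decaying solution of the constant coefficient system with $\chi_\delta=1$ and $H=0$. Hence
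\[
(U,V)=|X|^je^{\mu X}\big(Z(X)+o(1)\big)\qquad\text{as }X\to-\infty,
\]
where $\mu>0$ and $Z\not\equiv0$ is an $\RR^2$-valued trigonometric polynomial. By almost periodicity both components of $Z$ are non-negative, so its mean $(u_0,v_0)$ is non-negative and non-zero. Up to sign, this mean is the leading coefficient of the polynomial that multiplies $e^{\mu X}$ in $(U,V)$. So $e^{\mu X}(u_0,v_0)$ is itself a solution:
\[
(\kappa_1-\eps^2\mu^2-\tau s\mu)u_0=bv_0,\qquad(\mu^2+s\mu-\gamma_1)v_0=bu_0 .
\]
It follows that $u_0,v_0>0$, so both brackets are positive and their product is $b^2$. This contradicts $b^2>\beta_\ast(\kappa_1,\gamma_1)$.

{\bf It is stable.} Write $\L=\B_\delta+W_\delta$, where $W_\delta(u,v)=(0,H'(V)v)$. The function $H'(V)$ is supported in $[-1,1]$, where it equals $h'/V'$. Define $\B_0$ and $W_0$ by dropping the coupling and replacing $V$ by $V_0$. In the inner product with $\|(u,v)\|^2=\tau\|u\|_2^2+\|v\|_2^2$, our choice of $\theta$ gives
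\[
\Re\langle\B_\delta(u,v),(u,v)\rangle\le-\kappa\|u\|_2^2-\tfrac12\gamma_1\|v\|_2^2 .
\]
So for some $\omega>0$, the resolvent $(\la-\B_\delta)^{-1}$ is bounded on $\{\Re\la\ge-\omega\}$, uniformly in $\delta\ge0$. In this half-plane, the spectrum of $\L$ consists of the points where $I-A_\delta(\la)$ is not invertible. Here $A_\delta(\la)=(\la-\B_\delta)^{-1}W_\delta$ is compact and analytic in $\la$. These points lie in a bounded set independent of $\delta$, because $\L$ is a uniformly bounded perturbation of the sectorial operator $\B_0$.

As $\delta\to0$, $W_\delta\to W_0$ in norm. Also $\B_\delta-\B_0\to0$ strongly, since it is multiplication by a uniformly bounded matrix whose support recedes to $-\infty$. As $A_0$ is compact,
\[
A_\delta-A_0=(\la-\B_\delta)^{-1}\big[W_\delta-W_0+(\B_\delta-\B_0)A_0\big]\to0
\]
in norm, locally uniformly in $\la$.

The operator $\B_0+W_0$ is decoupled. Its $v$-part is a scalar Sturm-Liouville operator with essential spectrum in $\{\Re\la\le-\gamma_1\}$ and with the positive zero mode $V_0'$. After decreasing $\omega$, its only spectrum in $\{\Re\la\ge-\omega\}$ is therefore the simple eigenvalue $0$ \cite{KP13}. We now use the operator version of Rouch\'e's theorem \cite{GS71}. It states that if $A$ is compact and analytic and $I-A$ is invertible on a contour, then the total multiplicity of the points of non-invertibility inside the contour is unchanged by analytic perturbations that are small enough on the contour. So for small $\delta$, $\L$ has exactly one eigenvalue in $\{\Re\la\ge-\omega\}$. By translation invariance, it is $0$.
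\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(ii)]
Take $F=V-\kappa U$ and $G=-\gamma V-\beta U+H(V)$ with $H'\ge0$, and let $T=\kappa-\eps^2\,d^2/dX^2$. Standing patterns are given by $U=T^{-1}V$ and $V=g\ast H(V)$, where the even function $g$ has Fourier transform
\[
\hat g(k)=\Big(\gamma+k^2+\frac{\beta}{\kappa+\eps^2k^2}\Big)^{-1}>0 .
\]
Since $(\kappa-\eps^2\gamma)^2<4\eps^2\beta$, $\hat g$ has four simple poles, none on the real or imaginary axis. So $g$ decays exponentially and takes negative values at arbitrarily large $X$. Since $\eps^2\beta<\kappa^2$, $\hat g$ is decreasing on $(0,\infty)$. Therefore
\[
S(X)=\int_0^Xg=\frac1\pi\int_0^\infty\frac{\hat g(k)}{k}\sin kX\,dk>0\qquad\text{for }X>0 .
\]
As $S'(0)=g(0)>0$ and $S(\infty)=\hat g(0)/2>0$, we even have $S(X)\ge2c_0\min(1,X)$ for $X>0$ and some $c_0>0$.

{\bf The pulse.} Let $V_\ell=g\ast1_{[-\ell,\ell]}$. Then $V_\ell(\ell)=S(2\ell)>0$ and
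\[
V_\ell(X)-V_\ell(\ell)=S(\ell-X)+\big[S(X+\ell)-S(2\ell)\big].
\]
For large $\ell$ and all $X\ge0$, the bracket is at most $c_0\min(1,|X-\ell|)$ in modulus. So the left-hand side has the sign of $\ell-X$, and modulus at least $c_0\min(1,|X-\ell|)$. Fix such an $\ell$ with $g(2\ell)<0$. Then
\begin{equation}
\label{e:slope}
-V_\ell'(\ell)=g(0)-g(2\ell)>g(0).
\end{equation}
Let $h$ be smooth, even and non-increasing in $|X|$, with $h=1$ for $|X|\le\ell-\delta$ and $h=0$ for $|X|\ge\ell+\delta$. Then $V=g\ast h\to V_\ell$ in $C^1(\RR)$ as $\delta\to0$. For small $\delta$ it follows as in (i) that $h=H(V)$, for a smooth non-decreasing $H$ that vanishes near $0$. This gives a pulse homoclinic to the saddle $(0,0)$.

{\bf It is stable.} The function $W=H'(V)\ge0$ equals $h'/V'$ on the two transition layers and vanishes elsewhere. So $\int W\to2/|V_\ell'(\ell)|$ as $\delta\to0$. The non-negative operator $w\mapsto W^{1/2}\,g\ast(W^{1/2}w)$ on $L^2$ has trace $g(0)\int W$, which by (\ref{e:slope}) is less than $2$ for small $\delta$. It has the eigenvalue $1$, because $V'=g\ast(WV')$. All its other eigenvalues are thus less than $1$. Hence its norm is $1$, which implies that
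\[
A=-\frac{d^2}{dX^2}+\gamma+\beta T^{-1}-W\ge0 .
\]
Without the term $W$, the operator $\L$ is strictly dissipative for the norm given by $\beta\tau\|u\|_2^2+\|v\|_2^2$. As in (i), the spectrum in $\{\Re\la\ge0\}$ therefore consists of eigenvalues. For such an eigenvalue $\la\neq0$, eliminating $u$ from (\ref{e:lin}) gives
\[
\la^{-1}Av+v-\tau\beta\,T^{-1}(T+\tau\la)^{-1}v=0 .
\]
The real part of the inner product with $v$ yields $(1-\tau\beta/\kappa^2)\|v\|_2^2\le0$. So $v=0$, and there is no such eigenvalue.
\end{proof}

\section{Discussion}
\label{s:Disc}

As far as non-monotone patterns are concerned, slow patterns behave like solutions of a scalar equation, however the slow manifold is shaped. We close with some comments on the range of this conclusion.

\subsection{Observations}

{\bf Where stable pulses can occur.} Let $F$, $G$, $\tau$ be fixed, and consider stable non-degenerate pulses or stable wave trains of bounded amplitude as $\eps\to0$. By Corollary \ref{c:slow}, they must either approach the set $\{F_u\ge0\}$, as patterns with fast jumps do, or have speed at least of order $1/\eps$. The stable FitzHugh-Nagumo pulse \cite{Jon84}, which has $F_u<0$ and $\tau|s|$ large, illustrates the second possibility.

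{\bf The constants.} The threshold in Theorem \ref{t:main}(i) is optimal. We do not claim this for the factor $2$ in the result on traveling planar patterns, or for the bound on $\tau$ in Theorem \ref{t:fronts}.

\subsection{Projects}

{\bf Monotone fronts for larger $\tau$.} Outside the range of Theorem \ref{t:fronts}, positivity controls only the real spectrum. In particular, our method does not decide whether the traveling fronts of \cite{Doe} with $M_\ast\approx0$ have non-real unstable eigenvalues.

{\bf Traveling pulses at the threshold.} For $s\ne0$, the stable patterns of Theorem \ref{t:sharp} are non-monotone fronts. We have not shown that stable traveling pulses also exist for every $\beta>\beta_\ast$.

\appendix

\section{Proof of Lemma \ref{l:kernel}}
\label{a:kernel}

We first note that for all $a,T>0$,
\begin{equation}
\label{e:integral}
\int_0^\infty e^{-at}\max\big\{1,|1-t/T|^{-1/2}\big\}\,dt<\frac2a .
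\end{equation}
Indeed, substitute $t=T\theta$ and use $Te^{-aT\theta}\le1/(ea\theta)$. The integral then exceeds $1/a$ by at most
\[
\frac1{ea}\int_0^2\frac{|1-\theta|^{-1/2}-1}{\theta}\,d\theta\le\frac{2\log2+1}{ea}<\frac1a .
\]

Let $P_t=e^{t(\Delta+s\partial_1)}$. Since $\eps^2\Delta+\tau s\partial_1=\eps^2(\Delta+s\partial_1)+\sigma\partial_1$, we have
\[
\Gamma_\la=\int_0^\infty e^{-(q+\la)t}P_t\,dt,\qquad R^0_\la=\int_0^\infty e^{-(\kappa+\tau\la)t}\,e^{\sigma t\partial_1}P_{\eps^2t}\,dt .
\]
For $t>0$, the kernel of $e^{-(q+\la)t}P_t\Gamma_\la=\int_t^\infty e^{-(q+\la)t'}P_{t'}\,dt'$ is strictly smaller than that of $\Gamma_\la$. Hence
\begin{equation}
\label{e:shift}
(\Gamma_\la\ast R^0_\la)(X)\le\int_0^\infty e^{-[\kappa+\tau\la-\eps^2(q+\la)]t}\;\Gamma_\la(X+\sigma te_1)\,dt,
\end{equation}
with strict inequality if the right-hand side is finite. From $\la=\eta_\la^2+s\eta_\la-q$ and $\eps^2\le\tau$ we obtain
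\begin{equation}
\label{e:rate}
\kappa+\tau\la-\eps^2(q+\la)-\sigma\eta_\la=\kappa-\tau q+(\tau-\eps^2)\eta_\la^2\ \ge\ \kappa-\tau q+(\tau-\eps^2)\eta^2=Q .
\end{equation}
If $s=0$, then $\sigma=0$, and the lemma follows in every dimension.

If $n=1$, then
\begin{equation}
\label{e:Gamma1}
\Gamma_\la(X)=\frac1{2\eta_\la+s}\begin{cases}e^{\eta_\la X},&X\le0,\\ e^{-(\eta_\la+s)X},&X\ge0.\end{cases}
\end{equation}
So $\Gamma_\la(X+y)\le e^{\eta_\la y}\Gamma_\la(X)$ for $y\ge0$, and (\ref{e:shift}), (\ref{e:rate}) give the claim with $\nu=1$.

If $n=2$, then $\Gamma_\la(X)=\frac1{2\pi}e^{-sX_1/2}B(k|X|)$ with $k=\eta_\la+s/2$. Here $B$ is the modified Bessel function
\[
B(r)=\frac{e^{-r}}{\sqrt r}\int_0^\infty\frac{e^{-t}\,dt}{\sqrt{t\,(2+t/r)}} .
\]
The function $B$ is decreasing, while $\sqrt r\,e^rB(r)$ is increasing. Let $y\ge0$ and $\rho=\big||X|-y\big|$, so that $|X+ye_1|\ge\rho$. If $\rho\ge|X|$, then $B(k\rho)\le B(k|X|)$. Otherwise $B(k\rho)\le e^{ky}(|X|/\rho)^{1/2}B(k|X|)$. In both cases,
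\[
\Gamma_\la(X+ye_1)\le e^{\eta_\la y}\max\Big\{1,\big|1-y/|X|\big|^{-1/2}\Big\}\,\Gamma_\la(X).
\]
Inserting this with $y=\sigma t$ into (\ref{e:shift}), and using (\ref{e:rate}) and (\ref{e:integral}), gives the claim with $\nu=2$. \hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{Ama77} S. Amari, Dynamics of pattern formation in lateral-inhibition type neural fields, \emph{Biol. Cybern.} 27 (1977).

\bibitem{BCJ} M. Beck, G. Cox, C. Jones, Y. Latushkin, K. McQuighan, A. Sukhtayev, Instability of pulses in gradient reaction-diffusion systems: a symplectic approach, arXiv:1705.03861.

\bibitem{CH78} R. Casten, C. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, \emph{J. Differential Equations} 27 (1978).

\bibitem{CS} C.-N. Chen, \'E. S\'er\'e, Multiple front standing waves in the FitzHugh-Nagumo equations, arXiv:1804.01727.

\bibitem{CMKS} S. Cygan, A. Marciniak-Czochra, G. Karch, K. Suzuki, Instability of all regular stationary solutions to reaction-diffusion-ODE systems, arXiv:2105.05023.

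\bibitem{Doe} A. Doelman, Slow localized patterns in singularly perturbed 2-component reaction-diffusion equations, arXiv:2105.12957. Statements and numbering are quoted from the arXiv version.

\bibitem{dFM86} D.G. de Figueiredo, E. Mitidieri, A maximum principle for an elliptic system and applications to semilinear problems, \emph{SIAM J. Math. Anal.} 17 (1986).

\bibitem{GS71} I.C. Gohberg, E.I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math. USSR Sb.} 13 (1971).

\bibitem{Jon84} C.K.R.T. Jones, Stability of the travelling wave solution of the FitzHugh-Nagumo system, \emph{Trans. Amer. Math. Soc.} 286 (1984).

\bibitem{KP13} T. Kapitula, K. Promislow, \emph{Spectral and Dynamical Stability of Nonlinear Waves}, Springer (2013).

\bibitem{KW85} K. Kishimoto, H.F. Weinberger, The spatial homogeneity of stable equilibria of some reaction-diffusion systems on convex domains, \emph{J. Differential Equations} 58 (1985).

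\bibitem{Mat79} H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, \emph{Publ. Res. Inst. Math. Sci.} 15 (1979).

\bibitem{McK70} H.P. McKean, Nagumo's equation, \emph{Adv. Math.} 4 (1970).

\bibitem{MS95} E. Mitidieri, G. Sweers, Weakly coupled elliptic systems and positivity, \emph{Math. Nachr.} 173 (1995).

\bibitem{RS01} C. Reinecke, G. Sweers, Existence and uniqueness of solutions on bounded domains to a FitzHugh-Nagumo type elliptic system, \emph{Pacific J. Math.} 197 (2001).

\bibitem{San02} B. Sandstede, Stability of travelling waves, in \emph{Handbook of Dynamical Systems}, Vol. 2, North-Holland (2002).

\bibitem{SS99} N. Stavrakakis, G. Sweers, Positivity for a noncooperative system of elliptic equations in $\RR^N$, \emph{Adv. Differential Equations} 4 (1999).

\bibitem{YX} R. Yang, Q. Xing, Morse index theorem for Sturm-Liouville operators on the real line, arXiv:2504.05091.

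\end{thebibliography}

\end{document}
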